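\documentclass[11pt,b5paper,notitlepage]{article}
\usepackage[b5paper,margin={0.5in,0.65in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,palatino}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{co}[df]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Cbb}{\mathbb C}\newcommand{\Dbb}{\mathbb D}
\newcommand{\Ebb}{\mathbb E}\newcommand{\Fbb}{\mathbb F}
\newcommand{\Gbb}{\mathbb G}\newcommand{\Hbb}{\mathbb H}
\newcommand{\Kbb}{\mathbb K}\newcommand{\Lbb}{\mathbb L}
\newcommand{\Mbb}{\mathbb M}\newcommand{\Nbb}{\mathbb N}
\newcommand{\Pbb}{\mathbb P}\newcommand{\Ubb}{\mathbb U}
\newcommand{\Vbb}{\mathbb V}\newcommand{\Wbb}{\mathbb W}
\newcommand{\Xbb}{\mathbb X}\newcommand{\Ybb}{\mathbb Y}
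\newcommand{\Zbb}{\mathbb Z}
\newcommand{\fk}{\mathfrak}\newcommand{\ST}{\mathscr T}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\wt}{\mathrm{wt}}\newcommand{\idt}{\mathbf 1}
\newcommand{\MW}{\mathcal W}\newcommand{\MC}{\mathcal C}
\newcommand{\Mbar}{\overline{\mathcal M}}

\title{Nodal Conformal Blocks of Irreducible Modules in Logarithmic CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Let $\Vbb$ be a strongly finite vertex operator algebra (VOA). Zhang showed that if some $\Vbb$-module is not lowest generated, then smooth and nodal conformal blocks of genus $0$ can have different dimensions. His construction requires a reducible module. We prove that the dimension already jumps for irreducible modules, on every $\Mbar_{g,N}$ with $N\geq2$ and $g+N\geq4$. Hence local freeness of the sheaves of coinvariants of irreducible modules on any one of these spaces is equivalent to the strong identity condition of Damiolini-Gibney-Krashen. For the triplet algebras and the even symplectic fermion VOAs, even the vacuum sheaf on $\Mbar_g$ fails to be locally free for all $g\geq3$. We also prove that the hypothesis cannot be weakened to non-rationality: a simple current extension of $\MW_3\otimes L_1(\fk{sl}_2)$ is strongly finite and not rational, yet it satisfies the strong identity condition, and its conformal blocks form vector bundles on all $\Mbar_{g,N}$.
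\end{abstract}

\tableofcontents

\section{Introduction}

Fix a $C_2$-cofinite vertex operator algebra (VOA) $\Vbb=\bigoplus_{n\in\Nbb}\Vbb(n)$. We call $\Vbb$ \textbf{strongly finite} if it is also simple, self-dual and of CFT type (i.e., $\Vbb(0)=\Cbb\idt$). In that case, any $N$ irreducible $\Vbb$-modules define a coherent sheaf of coinvariants on $\Mbar_{g,N}$, whose fibers are dual to the spaces of conformal blocks \cite{DGT1,DGKp}. The sheaf is locally free if $\Vbb$ is rational \cite{DGT2}, and more generally if the mode transition algebra of $\Vbb$ satisfies the \textbf{strong identity condition} \cite{DGK}. Damiolini-Gibney-Krashen asked whether local freeness survives without rationality \cite[Question 6.1]{DGKp}.

Zhang \cite[Thm. 2.1]{Zha} found an obstruction. Let $\fk N$ be the two-pointed sphere, and let $\fk B$ be its degeneration into two one-pointed spheres joined at a node. He proved that if some module is not generated by its lowest weight subspace, then
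\begin{align}\label{defect}
\delta(\Xbb,\Ybb):=\dim\ST^*_{\fk B}(\Xbb\otimes\Ybb)-\dim\ST^*_{\fk N}(\Xbb\otimes\Ybb)
\end{align}
is nonzero for some modules $\Xbb,\Ybb$. Here $\ST^*$ stands for conformal blocks. It follows that the sheaf with labels $\Xbb,\Ybb,\Vbb,\dots,\Vbb$ on $\Mbar_{0,N}$ is not locally free for $N\geq 4$. Gao-Liu \cite{GL} then showed, for VOAs of CFT type, that the strong identity condition is equivalent to a Morita-type equivalence with the Zhu algebra, and to local freeness of the coherent sheaves of coinvariants of \emph{all} modules on \emph{all} the moduli spaces.

Two questions remain after these works. First, does local freeness fail for irreducible modules, which are the labels used in the geometric theory? Since $\delta(\Xbb,\Ybb)=0$ whenever $\Xbb$ and $\Ybb$ are irreducible (Rem. \ref{twosimple}), Zhang's degeneration cannot decide this. Second, is the obstruction present in every non-rational $C_2$-cofinite VOA? We show that the answers are yes and no, respectively.

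Assume that $\Vbb$ is strongly finite and has a module that is not lowest generated. Let $\fk Y$ be \emph{any} stable curve made of two smooth components that meet in one node, each carrying a marked point. Let $\fk X$ be a smooth curve of the same type $(g,N)$. Our main result (Thm. \ref{main}) provides \emph{irreducible} modules $\Wbb_1,\dots,\Wbb_N$ such that
\begin{align}\label{jump}
\dim\ST^*_{\fk Y}(\Wbb_1\otimes\cdots\otimes\Wbb_N)>\dim\ST^*_{\fk X}(\Wbb_1\otimes\cdots\otimes\Wbb_N).
\end{align}
The difference of the two sides is $\delta(\Fbb_1,\Fbb_2)$, where $\Fbb_i$ is the fusion product along the $i$-th component. As $\delta$ is nonnegative and additive, it suffices to find suitable direct summands of $\Fbb_1$ and $\Fbb_2$. We produce them from an irreducible projective module, which exists by theorems of McRae \cite{McR26} and Gainutdinov-Runkel \cite{GR}.

We obtain the following consequences and complements.
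\begin{itemize}
\item Fix one pair $(g,N)$ with $N\geq2$ and $g+N\geq4$, for instance $(0,4)$. A strongly finite VOA satisfies the strong identity condition if and only if its irreducible modules give locally free sheaves on this $\Mbar_{g,N}$. See Cor. \ref{criterion}.
\item For the triplet algebras $\MW_p$ and the even symplectic fermion VOAs $SF_d^+$, local freeness fails for irreducible modules on every $\Mbar_{g,N}$ other than $\Mbar_{0,3}$ and possibly $\Mbar_{1,1}$ and $\Mbar_2$. When $g\geq3$, it fails for the vacuum module alone. See Cor. \ref{vacuum}.
\item There is a strongly finite, \emph{non-rational} VOA $\Ubb$ of central charge $-6$ that satisfies the strong identity condition. Its conformal blocks form vector bundles on all $\Mbar_{g,N}$. See Thm. \ref{example}. The algebra $\Ubb$ itself is one of the simple current extensions of Creutzig-Kanade-Linshaw \cite{CKL}. To our knowledge, it is the first non-rational $C_2$-cofinite VOA shown to satisfy the condition. The Heisenberg and bosonic ghost algebras satisfy it \cite{DGK,BFOY}, but they are not $C_2$-cofinite.
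\item For every $\Nbb$-graded $C_2$-cofinite VOA, $\delta(-,\Ybb)$ vanishes identically if and only if $\Ybb$ is a generalized Verma module. Under Zhang's hypothesis, the two dimensions in \eqref{defect} can be made equal to $1$ and $0$. See Thm. \ref{twopoint}.
\end{itemize}

Strong finiteness is more than is assumed in \cite{Zha}, but it cannot simply be omitted from our main result (Rem. \ref{needed}). We do not compute the jump at non-separating nodes, and we leave open the cases $\Mbar_{1,1}$ and $\Mbar_2$ mentioned above.

\section{Preliminaries}

\subsection{Notation}
Our conventions mostly agree with those of \cite{Zha}.
\begin{itemize}
\item $\Nbb=\{0,1,\dots\}$ and $\Zbb_+=\{1,2,\dots\}$. We order $\Cbb$ lexicographically, by real part and then by imaginary part.
\item $\Vbb$ is always $\Nbb$-graded and $C_2$-cofinite. Its grading-restricted generalized modules form a finite abelian category $\Mod(\Vbb)$ \cite{Hua}, and ``$\Vbb$-module'' means an object of it. We write $\Mbb'$ for the contragredient of $\Mbb$, and $\Mbb_{[\lambda]}$ for the generalized $L(0)$-eigenspaces.
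\item An irreducible module $S$ has conformal weight $\wt(S)$ and projective cover $P_S$. We write $\Xbb\mid\Ybb$ if $\Xbb$ is isomorphic to a direct summand of $\Ybb$.
\item For homogeneous $v\in\Vbb$, the mode $Y(v)_n$ is \textbf{raising} or \textbf{lowering} according as $\wt(v)-n-1$ is positive or negative. We set $o(v)=Y(v)_{\wt(v)-1}$ and extend linearly in $v$.
\item $\Omega(\Mbb)$ is the common kernel of the lowering modes. If it generates $\Mbb$, then $\Mbb$ is \textbf{lowest generated}. Let $\Mbb^+$ be the sum of the images of the raising modes, and put $\mho(\Mbb)=\Mbb/\Mbb^+$.
\item $A$ is the Zhu algebra \cite{Zhu}, and $A\text{-mod}$ is the category of its finite dimensional modules. The map $\theta=e^{L(1)}(-1)^{L(0)}$ induces an anti-involution of $A$.
\item The functor $\Omega:\Mod(\Vbb)\to A\text{-mod}$ has a left adjoint $\Phi$ \cite[Thm. 6.2]{DLM}. The \textbf{generalized Verma module} $\Phi(E)$ is $\Nbb$-graded with degree zero part $E$, and it is spanned by products of raising modes applied to $E$. It lies in $\Mod(\Vbb)$ because it is finitely generated and $\Vbb$ is $C_2$-cofinite.
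\end{itemize}

Transposition exchanges the span of the lowering modes on $\Mbb'$ with the span of the raising modes on $\Mbb$, and it sends $o(v)$ to $o(\theta v)$. Hence the operators $o(v)$ make $\mho(\Mbb)$ a finite dimensional $A$-module, and
\begin{align}\label{dual}
\Omega(\Mbb')=\mho(\Mbb)^*,\qquad \mho(\Phi(E))=E.
\end{align}

We use the following theorem of Auslander, which holds for modules over any finite dimensional algebra.

\begin{thm}[\cite{Aus}]\label{auslander}
If $\dim\Hom_\Vbb(\Ybb_1,\Mbb)=\dim\Hom_\Vbb(\Ybb_2,\Mbb)$ for every $\Mbb\in\Mod(\Vbb)$, then $\Ybb_1\simeq\Ybb_2$.
\end{thm}

\subsection{Lowest generated modules and descending pairs}

\begin{df}
A pair $(S,T)$ of irreducible $\Vbb$-modules is \textbf{descending} if $\wt(S)-\wt(T)\in\Zbb_+$ and there is a non-split exact sequence
\begin{align}\label{ext}
0\to T\to\Mbb\to S\to0.
\end{align}
\end{df}

The next proposition is close to \cite[Prop. 1.12 and 1.13]{Zha} and to the Morita-type results of \cite{GL}.

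\begin{pp}\label{morita}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every $\Vbb$-module is lowest generated.
\item[(b)] There is no descending pair.
\item[(c)] The adjoint functors $\Phi$ and $\Omega$ are mutually inverse equivalences between $A\text{-}\mathrm{mod}$ and $\Mod(\Vbb)$.
\end{enumerate}
\end{pp}

\begin{proof}
Assume (a), and suppose that \eqref{ext} comes from a descending pair. Some homogeneous $w\in\Omega(\Mbb)$ lies outside $T$. Its image belongs to $\Omega(S)$, so $w$ has weight $\wt(S)$. The submodule generated by $w$ has all its weights in $\wt(S)+\Nbb$, and therefore does not contain $T$. It is thus a complement of $T$, a contradiction. This proves (b).

Assume (b). The weights of an indecomposable module lie in one coset of $\Zbb$. Taking contragredients reverses an extension and preserves conformal weights. Hence $\Ext^1$ vanishes between irreducible modules of different conformal weights, and
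\begin{align*}
\Mod(\Vbb)=\bigoplus_h\MC_h,
\end{align*}
where $\MC_h$ consists of the modules all of whose composition factors have conformal weight $h$. By left exactness of $\Omega$ and induction on the length, $\Omega(\Mbb)=\Mbb_{[h]}$ for $\Mbb\in\MC_h$.

The class of the conformal vector is central in $A$. So every object of $A\text{-mod}$ is a direct sum of modules $E$ on which this class has a single eigenvalue $h$. For such an $E$, the module $\Phi(E)$ is generated by $E=\Phi(E)_{[h]}\subset\Omega(\Phi(E))$. Its projection onto its component in $\MC_k$, $k\neq h$, kills $E$ and hence vanishes. Thus $\Phi(E)\in\MC_h$ and $\Omega(\Phi(E))=E$. For $\Mbb\in\MC_h$, the counit $\Phi(\Omega(\Mbb))\to\Mbb$ is then a morphism in $\MC_h$ that is bijective in weight $h$. Its kernel and cokernel have no composition factors, so it is an isomorphism. This proves (c).

Finally, (c) implies (a) because each $\Phi(E)$ is lowest generated.
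\end{proof}

\subsection{The strong identity condition}\label{secsic}
In this subsection, $\Vbb$ is of CFT type. We recall the mode transition algebra of \cite{DGK}. Let $\mathscr U$ be the enveloping algebra of $\Vbb$. Let $\Gbb=\Phi(A)=\bigoplus_{n\in\Nbb}\Gbb(n)$ and $\Hbb=\bigoplus_{n\in\Nbb}\Hbb(n)$ be the left and right $\mathscr U$-modules induced from $A$. The algebra $A$ acts on $\Gbb$ from the right and on $\Hbb$ from the left. The anti-involution of $\mathscr U$ that defines contragredients turns $\Hbb$ into a $\Vbb$-module isomorphic to $\Gbb$, with the same grading.

Multiplication in $\mathscr U$ gives an $A$-bimodule pairing $(\cdot,\cdot):\Hbb\times\Gbb\to A$. It satisfies $(yu,x)=(y,ux)$ for $u\in\mathscr U$, vanishes on $\Hbb(m)\times\Gbb(n)$ for $m\neq n$, and is the product of $A$ in degree zero. The \textbf{mode transition algebra} is
\begin{align}\label{mta}
\fk A=\Gbb\otimes_A\Hbb,\qquad (x_1\otimes y_1)\star(x_2\otimes y_2)=x_1(y_1,x_2)\otimes y_2.
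\end{align}
The \textbf{strong identity condition} asks for elements $I_n\in\Gbb(n)\otimes_A\Hbb(n)$ such that $I_n\star a=a=a\star I_m$ for all $m,n\in\Nbb$ and $a\in\Gbb(n)\otimes_A\Hbb(m)$.

The following implication is essentially contained in \cite[Thm. B]{GL}. In our setting it has a short direct proof.

\begin{pp}\label{sic}
If every $\Vbb$-module is lowest generated, then the strong identity condition holds.
\end{pp}

\begin{proof}
By Prop. \ref{morita}, the functor $\Phi=\bigoplus_n\Gbb(n)\otimes_A-$ is exact. So each finite dimensional right $A$-module $\Gbb(n)$ is projective.

Let $\Dbb=\bigoplus_n\Hom_{A^{\mathrm{op}}}(\Gbb(n),A)$, which is a $\Vbb$-submodule of $\Gbb'\otimes_\Cbb A$. The map $\kappa:\Hbb\to\Dbb$, $y\mapsto(y,\cdot)$, is a graded morphism of $\Vbb$-modules and is bijective in degree zero. We have $\Omega(\Hbb)=\Hbb(0)$ by Prop. \ref{morita}. We have $\Omega(\Dbb)=\Dbb(0)$ because $\Omega(\Dbb)$ consists of the maps vanishing on $\Gbb^+=\bigoplus_{n>0}\Gbb(n)$. Since $\Omega$ is an equivalence, $\kappa$ is an isomorphism.

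The dual basis lemma now gives finitely many $x_i\in\Gbb(n)$ and $y_i\in\Hbb(n)$ with $\sum_ix_i(y_i,x)=x$ for all $x\in\Gbb(n)$. Then $\sum_i(y,x_i)y_i=y$ for all $y\in\Hbb(n)$, since both sides have the same image under $\kappa$. By \eqref{mta}, we may take $I_n=\sum_ix_i\otimes y_i$.
\end{proof}

We assume $2g-2+N>0$ whenever we write $\Mbar_{g,N}$. Local coordinates at marked points are understood. As in \cite{DGT1,DGT2}, if a component of a curve has no marked point, conformal blocks are computed after adding to it a smooth point labelled by $\Vbb$. Conformal weights of irreducible modules are rational \cite{Miy}, so their sheaves of coinvariants are defined on $\Mbar_{g,N}$.

\begin{thm}[{\cite[Cor. 4.2]{DGKp}, \cite[Cor. 5.2.6]{DGK}}]\label{bundle}
The sheaf of coinvariants of any $N$ irreducible $\Vbb$-modules is coherent on $\Mbar_{g,N}$. If the strong identity condition holds, it is locally free.
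\end{thm}

\subsection{Smooth conformal block functors}
For $\fk N=(\Pbb^1|\infty,0)$ with the standard coordinates, one has (see \cite[Sec. 1.4]{Zha})
\begin{align}\label{sphere}
\ST^*_{\fk N}(\Xbb\otimes\Ybb)\simeq\Hom_\Vbb(\Ybb,\Xbb').
\end{align}
In the rest of this subsection, $\Vbb$ is strongly finite and $\boxtimes$ is the Huang-Lepowsky-Zhang tensor product.

\begin{thm}[{\cite{McR26,GR}}]\label{modular}
$\Mod(\Vbb)$ is a (possibly non-semisimple) modular tensor category, with duals given by contragredients. It contains an irreducible projective object $Q$.
\end{thm}

The first assertion is McRae's. The second follows from \cite[Lem. 3.2 and Thm. 3.4]{GR}, by which every factorizable pivotal finite tensor category over $\Cbb$ has a simple projective object. As in any finite tensor category, $\boxtimes$ is biexact, projective objects are injective, and $P\boxtimes\Xbb$ is projective whenever $P$ is \cite[Prop. 4.2.1, 4.2.12, 6.1.3]{EGNO}. Put
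\begin{align*}
\Lbb=\int_{\Xbb\in\Mod(\Vbb)}\Xbb\boxtimes\Xbb'\quad\in\Mod(\Vbb).
\end{align*}

\begin{thm}[{\cite{GZ3}}]\label{smooth}
If $\fk X$ is a smooth connected $N$-pointed curve of genus $g$ and $\Wbb_1,\dots,\Wbb_N\in\Mod(\Vbb)$, then
\begin{align*}
\dim\ST^*_{\fk X}(\Wbb_1\otimes\cdots\otimes\Wbb_N)=\dim\Hom_\Vbb(\Wbb_1\boxtimes\cdots\boxtimes\Wbb_N\boxtimes\Lbb^{\boxtimes g},\Vbb).
\end{align*}
\end{thm}

\begin{proof}
We recall how this follows from the work of Gui-Zhang. The left hand side depends only on $g$ and the modules \cite{GZ2}. The sewing-factorization theorem of \cite{GZ3} says that when two disjoint surfaces are sewn, the first surface and its labels may be replaced by their fusion product, inserted on the second surface.

The fusion product along a pair of pants is a right exact functor $\Pi:\Mod(\Vbb^{\otimes2})\to\Mod(\Vbb)$ with $\Pi(\Xbb\otimes\Ybb)=\Xbb\boxtimes\Ybb$. The fusion product of $\Vbb$ along a sphere with two outgoing points is $\Ebb=\int_\Xbb\Xbb\otimes\Xbb'$ (cf. \cite[Thm. 0.1]{GZ3}, \cite[Prop. 2.8]{Zha}). Sewing these two surfaces produces a handle. Hence the formula holds with $\Pi(\Ebb)$ in place of $\Lbb$.

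Now $\Mod(\Vbb^{\otimes2})$ is the Deligne square of $\Mod(\Vbb)$ \cite{McR23}, and $\boxtimes$ is biexact. So $\Pi$ is exact \cite[Prop. 1.11.2]{EGNO}. It therefore has a left adjoint and preserves ends, which gives $\Pi(\Ebb)\simeq\Lbb$.
\end{proof}

\begin{pp}\label{summand}
Let $S$ be an irreducible $\Vbb$-module.
\begin{enumerate}
\item[(a)] There is an irreducible module $R$ such that $P_S\mid Q\boxtimes R$.
\item[(b)] $\Vbb\mid\Lbb$ and $P_S\mid S\boxtimes\Lbb$.
\item[(c)] If $\Ext^1(S,\Vbb)\neq0$, then $P_S\mid\Lbb\boxtimes\Lbb$.
\end{enumerate}
\end{pp}

\begin{proof}
If $P$ is projective and $\Mbb$ has composition factors $R_1,\dots,R_k$, then $P\boxtimes\Mbb$ has a filtration with projective quotients $P\boxtimes R_j$. Thus
\begin{align}\label{split}
P\boxtimes\Mbb\simeq\bigoplus_jP\boxtimes R_j.
\end{align}
Let $\Kbb=Q\boxtimes Q'$. It is projective, and evaluation maps it onto $\Vbb$. So the projective module $\Kbb\boxtimes S$ maps onto $S$, and
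\begin{align}\label{KS}
P_S\mid\Kbb\boxtimes S.
\end{align}
Apply \eqref{split} with $P=Q$ and $\Mbb=Q'\boxtimes S$. Then \eqref{KS} and the Krull-Schmidt theorem give (a).

The coevaluations $\Vbb\to\Xbb\boxtimes\Xbb'$ are dinatural in $\Xbb$. They induce a morphism $\Vbb\to\Lbb$ that splits the projection $\Lbb\to\Vbb\boxtimes\Vbb'\simeq\Vbb$. Hence $\Vbb\mid\Lbb$.

Since $Q$ is irreducible, projective and injective, composition is a perfect pairing between $\Hom_\Vbb(Q,\Xbb)$ and $\Hom_\Vbb(\Xbb,Q)$. Let $(e_j)$ and $(f_j)$ be dual bases of these spaces. The morphisms $\sum_je_j\boxtimes f_j^t:\Kbb\to\Xbb\boxtimes\Xbb'$ are dinatural in $\Xbb$, and for $\Xbb=Q$ we get the identity. They split the projection $\Lbb\to\Kbb$, so $\Kbb\mid\Lbb$. Together with \eqref{KS}, this proves (b).

Let $0\to\Vbb\to\Mbb\to S\to0$ be non-split. As $\Kbb$ is injective, the coevaluation $\Vbb\hookrightarrow\Kbb$ extends to $\Mbb\to\Kbb$. This extension is injective because $\Vbb$ is the socle of $\Mbb$. Thus $S$ is a composition factor of $\Kbb$, and $\Kbb\boxtimes S\mid\Kbb\boxtimes\Kbb$ by \eqref{split}. Now (c) follows from \eqref{KS} and $\Kbb\mid\Lbb$.
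\end{proof}

\subsection{Nodal conformal block functors}
Let $\fk B$ be the two-pointed nodal curve obtained from two copies of $\fk N$ by identifying $0$ on the first with $\infty$ on the second. The next proposition holds for every $\Nbb$-graded $C_2$-cofinite $\Vbb$.

\begin{pp}\label{nodal}
For all $\Xbb,\Ybb\in\Mod(\Vbb)$,
\begin{align*}
\ST^*_{\fk B}(\Xbb\otimes\Ybb)\simeq\Hom_A\big(\mho(\Ybb),\Omega(\Xbb')\big)\simeq\Hom_\Vbb\big(\Phi(\mho(\Ybb)),\Xbb'\big).
\end{align*}
\end{pp}

\begin{proof}
By \cite[Prop. 1.19]{Zha}, a functional $\psi$ on $\Xbb\otimes\Ybb$ is a conformal block for $\fk B$ exactly when it kills $\Xbb^+\otimes\Ybb+\Xbb\otimes\Ybb^+$ and satisfies
\begin{align*}
\psi(o(v)x\otimes y)=\psi(x\otimes o(\theta v)y)\qquad(v\in\Vbb,\ x\in\Xbb,\ y\in\Ybb).
\end{align*}
By \eqref{dual}, the first condition says that $\psi$ is a linear map $\mho(\Ybb)\to\Omega(\Xbb')$. The second says that this map is $A$-linear. The remaining isomorphism is the adjunction.
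\end{proof}

Now let $\fk Y$ be a stable $N$-pointed curve of genus $g$ consisting of two smooth components $C_1,C_2$ that meet in one node. Let $C_i$ have genus $g_i$ and carry $N_i$ marked points. We say that $\fk Y$ has \textbf{type} $(g_1,N_1|g_2,N_2)$. Let $\fk X$ be a smooth connected $N$-pointed curve of genus $g$.

\begin{pp}\label{reduction}
Let $\Vbb$ be strongly finite, and label the marked points $x_1,\dots,x_N$ by irreducible modules $\Wbb_1,\dots,\Wbb_N$. Put $\Wbb_\bullet=\Wbb_1\otimes\cdots\otimes\Wbb_N$. Let $\Fbb_i$ be the $\boxtimes$-product of $\Lbb^{\boxtimes g_i}$ and of all $\Wbb_j$ with $x_j\in C_i$. Then
\begin{align*}
\dim\ST^*_{\fk Y}(\Wbb_\bullet)-\dim\ST^*_{\fk X}(\Wbb_\bullet)=\delta(\Fbb_1,\Fbb_2).
\end{align*}
\end{pp}

\begin{proof}
Adding points labelled by $\Vbb$, we may assume $N_1,N_2\geq1$. By Thm. \ref{smooth} and \eqref{sphere},
\begin{align*}
\dim\ST^*_{\fk X}(\Wbb_\bullet)=\dim\Hom_\Vbb(\Fbb_1\boxtimes\Fbb_2,\Vbb)=\dim\ST^*_{\fk N}(\Fbb_1\otimes\Fbb_2).
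\end{align*}

Let $\ST_i^*(\Mbb)$ be the space of conformal blocks on $C_i$, with its given labels and with $\Mbb$ at the preimage of the node. This contravariant functor of $\Mbb$ is left exact, hence representable. Thm. \ref{smooth} and Thm. \ref{auslander} identify the representing object, giving a natural isomorphism $\ST_i^*(\Mbb)\simeq\Hom_\Vbb(\Mbb,\Fbb_i')$.

Let $\widetilde{\fk Y}=C_1\sqcup C_2$ be the normalization, with the two preimages of the node marked. Conformal blocks on a disjoint union form the tensor product of the blocks on its parts. Hence
\begin{align}\label{GH}
\begin{aligned}
\ST^*_{\widetilde{\fk Y}}(\Wbb_\bullet\otimes\Gbb\otimes\Hbb)&\simeq\Hom_\Vbb(\Gbb,\Fbb_1')\otimes\Hom_\Vbb(\Hbb,\Fbb_2')\\
&\simeq\Hom_{\Vbb^{\otimes2}}(\Gbb\otimes\Hbb,\Fbb_1'\otimes\Fbb_2'),
\end{aligned}
\end{align}
compatibly with the action of $\End_\Vbb(\Gbb)\otimes\End_\Vbb(\Hbb)$. By \eqref{mta}, $\fk A$ is the quotient of $\Gbb\otimes\Hbb$ by the images of the endomorphisms $x\otimes y\mapsto xa\otimes y-x\otimes ay$, where $a\in A$. Passing in \eqref{GH} to the subspaces annihilated by these endomorphisms, we obtain
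\begin{align*}
\ST^*_{\widetilde{\fk Y}}(\Wbb_\bullet\otimes\fk A)\simeq\Hom_{\Vbb^{\otimes2}}(\fk A,\Fbb_1'\otimes\Fbb_2').
\end{align*}
The left hand side is isomorphic to $\ST^*_{\fk Y}(\Wbb_\bullet)$ by the nodal factorization theorem \cite[Prop. 3.3]{DGKp}. The right hand side is isomorphic to $\ST^*_{\fk B}(\Fbb_1\otimes\Fbb_2)$ by the same theorem, in the form \cite[Thm. 2.5]{Zha}.
\end{proof}

\section{Comparison of smooth and nodal conformal blocks}

\subsection{The jump for two-pointed curves}
In this subsection, $\Vbb$ is any $\Nbb$-graded $C_2$-cofinite VOA. The function $\delta$ of \eqref{defect} is additive over direct sums in each variable.

\begin{thm}\label{twopoint}
The function $\delta$ has the following properties.
\begin{enumerate}
\item[(a)] $\delta(\Xbb,\Ybb)\geq0$ for all $\Xbb,\Ybb$. Hence $\delta(\Xbb,\Ybb)\geq\delta(\Xbb_0,\Ybb_0)$ whenever $\Xbb_0\mid\Xbb$ and $\Ybb_0\mid\Ybb$.
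\item[(b)] A module $\Ybb$ satisfies $\delta(\Xbb,\Ybb)=0$ for all $\Xbb$ if and only if it is a generalized Verma module.
\item[(c)] If $(S,T)$ is a descending pair and $\Mbb$ is as in \eqref{ext}, then
\begin{align*}
\dim\ST^*_{\fk N}(T'\otimes\Mbb)=0,\qquad\dim\ST^*_{\fk B}(T'\otimes\Mbb)=1,\qquad\delta(T',P_S)\geq1.
\end{align*}
\end{enumerate}
In particular, $\delta$ vanishes identically if and only if every $\Vbb$-module is lowest generated.
\end{thm}

\begin{proof}
List the weights of $\Ybb$ as $\lambda_1<\lambda_2<\cdots$. Let $H_k\subset\Hom_\Vbb(\Ybb,\Xbb')$ consist of the morphisms that vanish on $\Ybb_{[\lambda_j]}$ for all $j<k$. Then $H_1$ is the whole space, and $H_k=0$ for large $k$ because $\Ybb$ is finitely generated.

Let $f\in H_k$. It kills $\Ybb^+\cap\Ybb_{[\lambda_k]}$, which is spanned by modes applied to vectors of smaller weight. If $u$ is a lowering mode and $y\in\Ybb_{[\lambda_k]}$, then $uf(y)=f(uy)=0$. So restriction to weight $\lambda_k$ defines an injection
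\begin{align*}
H_k/H_{k+1}\hookrightarrow\Hom_A\big(\mho(\Ybb)_{[\lambda_k]},\Omega(\Xbb')\big).
\end{align*}
Summing over $k$ and using \eqref{sphere} and Prop. \ref{nodal}, we get (a).

By \eqref{sphere}, Prop. \ref{nodal} and Thm. \ref{auslander}, $\delta(-,\Ybb)$ vanishes if and only if $\Ybb\simeq\Phi(\mho(\Ybb))$. By \eqref{dual}, this holds if and only if $\Ybb\simeq\Phi(E)$ for some $E$. This proves (b).

For (c), note that $S\not\simeq T$. A nonzero morphism $\Mbb\to T$ would therefore be nonzero on $T$ and would split \eqref{ext}. Thus $\Hom_\Vbb(\Mbb,T)=0$. On the other hand, $h=\wt(T)$ is the smallest weight of $\Mbb$, and it is not a weight of $S$. Hence
\begin{align*}
\mho(\Mbb)_{[h]}=\Mbb_{[h]}=\Omega(T).
\end{align*}
An $A$-linear map preserves weights, and $\Omega(T)$ is an irreducible $A$-module. So $\Hom_A(\mho(\Mbb),\Omega(T))$ has dimension $1$. This gives the first two formulas.

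The projection $P_S\to S$ lifts to a morphism $P_S\to\Mbb$, which is onto since \eqref{ext} does not split. Then $\mho(P_S)\to\mho(\Mbb)$ is onto, and $\Hom_A(\mho(P_S),\Omega(T))\neq0$. Since $\Hom_\Vbb(P_S,T)=0$, we get $\delta(T',P_S)\geq1$.

The last assertion follows from (b), (c) and Prop. \ref{morita}.
\end{proof}

\begin{rem}\label{twosimple}
If $\Xbb$ and $\Ybb$ are irreducible, then $\mho(\Ybb)\simeq\Omega(\Ybb)$. Zhu's bijection between irreducible $\Vbb$-modules and irreducible $A$-modules then gives $\delta(\Xbb,\Ybb)=0$. So the lengths $1$ and $2$ of $T'$ and $\Mbb$ in Thm. \ref{twopoint}-(c) are the smallest possible.
\end{rem}

\subsection{The dimension jumps for irreducible modules}

\begin{thm}\label{main}
Let $\Vbb$ be strongly finite, and assume that some $\Vbb$-module is not lowest generated. Let $\fk Y$ be a stable curve of type $(g_1,N_1|g_2,N_2)$. Let $\fk X$ be a smooth connected curve of genus $g_1+g_2$ with $N=N_1+N_2$ marked points.
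\begin{enumerate}
\item[(a)] If $N_1,N_2\geq1$, then there are irreducible modules $\Wbb_1,\dots,\Wbb_N$, at most three of them different from $\Vbb$, such that
\begin{align*}
\dim\ST^*_{\fk Y}(\Wbb_1\otimes\cdots\otimes\Wbb_N)>\dim\ST^*_{\fk X}(\Wbb_1\otimes\cdots\otimes\Wbb_N).
\end{align*}
\item[(b)] Suppose that there is a descending pair of the form $(S,\Vbb)$. Then the conclusion of (a) holds whenever $g_2+N_2\geq2$, even if $N_1$ or $N_2$ is zero. If $g_2\geq2$, it holds with all $\Wbb_j=\Vbb$.
\end{enumerate}
\end{thm}

\begin{proof}
By Prop. \ref{morita}, there is a descending pair $(S,T)$. In case (b), we take $T=\Vbb$. We will choose the labels so that the modules $\Fbb_1,\Fbb_2$ of Prop. \ref{reduction} satisfy
\begin{align}\label{goal}
T'\mid\Fbb_1,\qquad P_S\mid\Fbb_2.
\end{align}
This suffices, because Thm. \ref{twopoint} then gives $\delta(\Fbb_1,\Fbb_2)\geq\delta(T',P_S)\geq1$, and Prop. \ref{reduction} applies. All points not mentioned below are labelled by $\Vbb$. Since $\Vbb\mid\Lbb$ by Prop. \ref{summand}-(b), we have
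\begin{align}\label{handles}
\Mbb\mid\Mbb\boxtimes\Lbb^{\boxtimes k}\qquad\text{for all }\Mbb\in\Mod(\Vbb),\ k\in\Nbb.
\end{align}

Consider $C_1$. In case (a), label one of its points by $T'$. In case (b), we have $T'\simeq\Vbb$ and no special label is needed. In both cases $\Fbb_1\simeq T'\boxtimes\Lbb^{\boxtimes g_1}$, so $T'\mid\Fbb_1$ by \eqref{handles}.

Consider $C_2$. We have $g_2+N_2\geq2$; in case (a) this follows from stability and $N_2\geq1$. Thus at least one of the following choices is available.
\begin{itemize}
\item If $N_2\geq2$, label two points by the modules $Q$ and $R$ of Prop. \ref{summand}-(a). Then $\Fbb_2\simeq Q\boxtimes R\boxtimes\Lbb^{\boxtimes g_2}$.
\item If $N_2\geq1$ and $g_2\geq1$, label one point by $S$. Then $\Fbb_2\simeq S\boxtimes\Lbb^{\boxtimes g_2}$.
\item If $g_2\geq2$ and we are in case (b), use only the label $\Vbb$. Then $\Fbb_2\simeq\Lbb^{\boxtimes g_2}$, and $\Ext^1(S,\Vbb)\neq0$.
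\end{itemize}
By \eqref{handles} and parts (a), (b), (c) of Prop. \ref{summand} respectively, each choice gives $P_S\mid\Fbb_2$. This proves \eqref{goal}.
\end{proof}

\begin{co}\label{criterion}
Let $\Vbb$ be strongly finite. Fix $(g_0,N_0)$ with $N_0\geq2$ and $g_0+N_0\geq4$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every $\Vbb$-module is lowest generated.
\item[(b)] $\Vbb$ satisfies the strong identity condition.
\item[(c)] On every $\Mbar_{g,N}$, all sheaves of coinvariants of irreducible modules are locally free.
\item[(d)] On $\Mbar_{g_0,N_0}$, all sheaves of coinvariants of irreducible modules are locally free.
\end{enumerate}
\end{co}

\begin{proof}
Prop. \ref{sic} and Thm. \ref{bundle} give (a)$\Rightarrow$(b)$\Rightarrow$(c), and (c)$\Rightarrow$(d) is trivial. Suppose that (a) fails. Take two components and put one marked point on each. Distribute the remaining $g_0+N_0-2\geq2$ handles and marked points so that each component receives at least one. The result is a stable curve to which Thm. \ref{main}-(a) applies. So some sheaf in (d) has fibers of different dimensions. As $\Mbar_{g_0,N_0}$ is connected, (d) fails.
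\end{proof}

\begin{co}\label{vacuum}
Let $\Vbb$ be strongly finite with a descending pair $(S,\Vbb)$. This holds for $\MW_p$ $(p\geq2)$ and for $SF_d^+$ $(d\geq1)$.
\begin{enumerate}
\item[(a)] If $(g,N)\neq(0,3),(1,1),(2,0)$, then some sheaf of coinvariants of irreducible modules on $\Mbar_{g,N}$ is not locally free.
\item[(b)] If $g\geq3$ and $N\geq0$, then the sheaf of coinvariants of $\Vbb,\dots,\Vbb$ on $\Mbar_{g,N}$ is not locally free.
\end{enumerate}
\end{co}

\begin{proof}
By Prop. \ref{morita}, some module is not lowest generated. For $g=0$, use Cor. \ref{criterion}. In the other cases, $g\geq1$ and $g+N\geq3$. Apply Thm. \ref{main}-(b) to a curve of type $(1,0|g-1,N)$.

The VOAs $\MW_p$ and $SF_d^+$ are strongly finite. For $\MW_p$, the module $S=X_{p-1}^-$ has conformal weight $1$ and $\Ext^1(S,\MW_p)\neq0$ \cite{AM,NT,TW}. For $SF_d^+$, the same is true of the odd part of the symplectic fermions \cite[Sec. 5]{McR23}.
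\end{proof}

\begin{rem}
For $\MW_p$, irreducible modules even give a nonzero torsion sheaf on $\Mbar_{0,4}$. In the notation of \cite{TW}, the irreducible modules $X_s^\pm$ are self-dual, the pair $(X_1^-,X_{p-1}^+)$ is descending, and $X_p^+\boxtimes X_p^-$ is the direct sum of the projective covers of the $X_s^-$ with $s$ odd. Take the labels
\begin{align*}
X_{p-1}^+,\quad\MW_p,\quad X_p^+,\quad X_p^-.
\end{align*}
On smooth curves, the conformal blocks have dimension $\dim\Hom(X_p^+\boxtimes X_p^-,X_{p-1}^+)=0$. On the nodal curve separating the first two points from the last two, they are nonzero by Prop. \ref{reduction} and Thm. \ref{twopoint}.
\end{rem}

\begin{rem}\label{needed}
Thm. \ref{main} is false for general $C_2$-cofinite VOAs of CFT type. Let $J$ be the simple current of conformal weight $1$ of $L_4(\fk{sl}_2)$, and let $\Vbb=L_4(\fk{sl}_2)\oplus J$ be the square-zero extension. The sequence $0\to J\to\Vbb\to\Vbb/J\to0$ does not split, since $\idt$ generates $\Vbb$. Its contragredient gives a descending pair, so some module is not lowest generated. However, the square-zero ideal $J$ acts trivially on irreducible modules. Their conformal blocks on $\Mbar_{0,4}$ are therefore those of $L_4(\fk{sl}_2)$, and have constant dimension.
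\end{rem}

\subsection{The strong identity condition does not imply rationality}

We first recall some facts about $\MW_3$ from \cite{AM,NT,TW}. Let $\langle\alpha,\alpha\rangle=6$, and give the lattice vertex algebra $V_{\Zbb\alpha}$ the conformal vector
\begin{align}\label{conf}
\tfrac1{12}\alpha(-1)^2\idt+\tfrac13\alpha(-2)\idt
\end{align}
of central charge $-7$. The kernel of the screening operator $e_0^{-\alpha/3}$ on $V_{\Zbb\alpha}$ is $\MW_3=X_1^+$. Its kernel on $V_{\alpha/2+\Zbb\alpha}$ is $X_1^-$. The VOA $\MW_3$ is simple, $C_2$-cofinite and of CFT type, with $\MW_3(1)=0$. Its six irreducible modules have the following conformal weights:
\begin{align*}
\begin{array}{c|cccccc}
&X_1^+&X_2^+&X_3^+&X_1^-&X_2^-&X_3^-\\\hline
\wt&0&-1/4&-1/3&7/4&1&5/12
\end{array}
\end{align*}
Moreover, $X_1^-\boxtimes X_s^\pm\simeq X_s^\mp$.

Let $\langle\beta,\beta\rangle=2$ and $\langle\alpha,\beta\rangle=0$. With its standard conformal vector, $Z_0=V_{\Zbb\beta}$ is $L_1(\fk{sl}_2)$. Its other irreducible module $Z_1=V_{\beta/2+\Zbb\beta}$ has conformal weight $1/4$, and $Z_1\boxtimes Z_i\simeq Z_{1-i}$. Set
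\begin{align*}
\Ubb=\Ubb_0\oplus\Ubb_1,\qquad\Ubb_0=\MW_3\otimes Z_0,\qquad\Ubb_1=X_1^-\otimes Z_1.
\end{align*}
Extensions of this kind were introduced in \cite{CKL}. We include a direct construction of $\Ubb$ in the proof.

\begin{thm}\label{example}
$\Ubb$ is a strongly finite VOA of central charge $-6$ that is not rational. Every $\Ubb$-module is lowest generated. Consequently, $\Ubb$ satisfies the strong identity condition, $\delta$ vanishes identically on $\Mod(\Ubb)$, and all sheaves of coinvariants of irreducible $\Ubb$-modules are locally free on every $\Mbar_{g,N}$.
\end{thm}

\begin{proof}
\emph{Step 1: $\Ubb$ is a VOA.} Let
\begin{align*}
\Lambda=\{(a\alpha+b\beta)/2:\ a,b\in\Zbb,\ a\equiv b\bmod 2\}.
\end{align*}
The norm $(3a^2+b^2)/2$ of such a vector is even. So $\Lambda$ is an even lattice (it is the root lattice $A_2$), and we have a simple vertex algebra
\begin{align*}
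V_\Lambda=(V_{\Zbb\alpha}\otimes Z_0)\oplus(V_{\alpha/2+\Zbb\alpha}\otimes Z_1).
\end{align*}
Since $\langle\alpha/3,\Lambda\rangle\subset\Zbb$, the space $V_{\Lambda-\alpha/3}$ is a $V_\Lambda$-module. The screening operator $e_0^{-\alpha/3}:V_\Lambda\to V_{\Lambda-\alpha/3}$ is a derivation, so its kernel is a vertex subalgebra. On each Fock space it acts, up to a nonzero scalar, as the rank one screening operator on the first tensor factor. Its kernel is therefore $\Ubb$. The conformal vector of $\Ubb_0$ has central charge $-7+1=-6$, and the weights of $\Ubb_1$ lie in $\frac74+\frac14+\Nbb$. Thus $\Ubb$ is an $\Nbb$-graded VOA with
\begin{align}\label{low}
\Ubb(0)=\Cbb\idt,\qquad\Ubb(1)=\idt\otimes Z_0(1),\qquad L(1)\Ubb(1)=0.
\end{align}

\emph{Step 2: $\Ubb$ is strongly finite.} We use the fact that for a simple vertex algebra, $Y(u,z)w\neq0$ whenever $u$ and the module vector $w$ are nonzero \cite[Sec. 4.5]{LL}. The $\Ubb_0$-modules $\Ubb_0$ and $\Ubb_1$ are irreducible and inequivalent, so a nonzero ideal of $\Ubb$ contains one of them. If it contains $\Ubb_1$, then it meets $\Ubb_0$ nontrivially, by the above fact applied to $V_\Lambda$. In either case it contains $\idt$. So $\Ubb$ is simple. By \eqref{low} and \cite{Li}, it has a nonzero invariant bilinear form, and hence $\Ubb\simeq\Ubb'$. Finally, $\Ubb_0$ is $C_2$-cofinite, and so is its irreducible module $\Ubb_1$ \cite{ABD}. Hence $\Ubb$ is $C_2$-cofinite.

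\emph{Step 3: $\Ubb$ is not rational.} As $\Lambda$ is positive definite, $V_\Lambda$ belongs to $\Mod(\Ubb)$. The vector $\alpha(-1)\idt\in V_\Lambda$ has weight $1$, and \eqref{conf} gives
\begin{align*}
L(1)\alpha(-1)\idt=-\tfrac23\langle\alpha,\alpha\rangle\idt=-4\cdot\idt.
\end{align*}
A $\Ubb$-linear projection $V_\Lambda\to\Ubb$ would send it to a vector $u\in\Ubb(1)$ with $L(1)u=-4\cdot\idt$. This contradicts \eqref{low}. So the submodule $\Ubb$ of $V_\Lambda$ has no complement.

\emph{Step 4: every irreducible $\Ubb$-module $\Mbb$ has conformal weight $0$ or $-1/3$.} Since $\Mbb\in\Mod(\Ubb_0)$, it contains an irreducible $\Ubb_0$-submodule $\Mbb_0\simeq X_s^\pm\otimes Z_j$. Let $\Mbb_1$ be the span of the vectors $Y(u)_nw$ with $u\in\Ubb_1$, $w\in\Mbb_0$ and $n\in\Zbb$. Then $\Mbb=\Mbb_0+\Mbb_1$ by \cite[Prop. 4.5.6]{LL}, and $\Mbb_1\neq0$ because $\Ubb$ is simple. Being the image of an intertwining operator, $\Mbb_1$ is a quotient of
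\begin{align*}
\Ubb_1\boxtimes_{\Ubb_0}\Mbb_0\simeq(X_1^-\boxtimes X_s^\pm)\otimes(Z_1\boxtimes Z_j)\simeq X_s^\mp\otimes Z_{1-j},
\end{align*}
where the first isomorphism is from \cite{McR23}. This module is irreducible and is not isomorphic to $\Mbb_0$. Thus, as a $\Ubb_0$-module,
\begin{align*}
\Mbb\simeq(X_s^+\otimes Z_i)\oplus(X_s^-\otimes Z_{1-i})
\end{align*}
for some $s\in\{1,2,3\}$ and $i\in\{0,1\}$. The conformal weights of the two summands are as follows:
\begin{align*}
\begin{array}{c|ccc}
&s=1&s=2&s=3\\\hline
i=0&(0,\ 2)&(-1/4,\ 5/4)&(-1/3,\ 2/3)\\
i=1&(1/4,\ 7/4)&(0,\ 1)&(-1/12,\ 5/12)
\end{array}
\end{align*}
As $\Mbb$ is irreducible, the two weights must differ by an integer. This leaves $(0,2)$, $(0,1)$ and $(-1/3,2/3)$, which proves the claim.

By Step 4, no two conformal weights of irreducible $\Ubb$-modules differ by a positive integer. So there is no descending pair, and every $\Ubb$-module is lowest generated by Prop. \ref{morita}. The remaining assertions follow from Prop. \ref{sic}, Thm. \ref{twopoint} and Thm. \ref{bundle}.
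\end{proof}

\begin{rem}
The proof of Thm. \ref{example} does not use Thm. \ref{modular}. It also yields infinitely many examples. If $P$ is a projective generator of $\Mod(\Ubb)$, then $P^{\otimes n}$ is a lowest generated projective generator of $\Mod(\Ubb^{\otimes n})$ by \cite{McR23}. So every $\Ubb^{\otimes n}$-module is lowest generated. Step 3, applied to $V_\Lambda\otimes\Ubb^{\otimes(n-1)}$, shows that $\Ubb^{\otimes n}$ is not rational. Hence the conclusions of Thm. \ref{example} hold for $\Ubb^{\otimes n}$, with central charge $-6n$, for every $n\in\Zbb_+$.
\end{rem}

\end{document}
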